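# Seifert Matrices and Finite Type Invariants of Small Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical invariants of small knots, that is, knots in $S^3$ whose exteriors contain no closed essential surface. We show that every Seifert matrix belongs to a small knot. As a consequence, every Alexander polynomial, and indeed every S-equivalence class, is realized by small hyperbolic knots whose groups have arbitrarily large rank. The same method realizes the Vassiliev invariants of any knot, up to any given order, by such knots. These results strengthen realization theorems of Kearton and Friedl, and Worden's theorem on small knots of large tunnel number.

## 1. Introduction

A knot $K\subset S^3$ is *small* if every closed incompressible surface in its exterior is a boundary parallel torus. By Thurston [Th], a non-trivial small knot is a torus knot or is hyperbolic. By Hatcher [Ha], all but finitely many of its Dehn surgeries are irreducible and non-Haken. This makes small knots a principal source of non-Haken manifolds.

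Small knots are difficult to construct, because surfaces of every genus have to be excluded. Hatcher and Thurston [HT] showed that two-bridge knots are small, and Oertel [Oe] did the same for Montesinos knots of length three. Agol [Ag] found small links with arbitrarily many components, and Worden [Wo] found small knots of arbitrarily large tunnel number. Li [Li] constructed non-Haken manifolds with Heegaard splittings of large distance. In the other direction, Finkelstein and Moriah [FM] showed that large families of highly twisted plats contain closed essential surfaces.

A separate line of work asks how much an algebraic invariant can reveal about a knot. Seifert [Se] showed that every integer matrix $V$ with $\det(V-V^T)=1$ is the Seifert matrix of a knot. Kearton [Ke] realized every S-equivalence class by a prime knot, and Friedl [Fr], using work of Kawauchi, realized it by a hyperbolic knot. Kalfagianni [Ka] and Silver and Whitten [SW] produced hyperbolic knots of large volume with prescribed Alexander invariants. Stanford [St] showed that the Vassiliev invariants of a knot up to a given order are shared by prime alternating knots.

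These theorems show that the invariants in question cannot force an essential torus. They leave open whether the invariants can force an essential surface of higher genus. We have not found this question stated in print, and we know of no earlier answer. Our main result answers it for the Seifert form.

**Theorem 1.1.** *Let $g\ge1$, and let $V$ be a $2g\times2g$ integer matrix with $\det(V-V^T)=1$. Then $V$ is a Seifert matrix of a small knot.*

We can also control finite quotients. Say that two knots *agree modulo $m$* if, for every finite group $Q$ of exponent dividing $m$, their groups have the same number of homomorphisms to $Q$.

**Theorem 1.2.** *For every knot $K$ and every $m\ge1$, there is a small knot that is S-equivalent to $K$ and agrees with $K$ modulo $m$.*

### 1.1. Finite Type Invariants

The same approach applies to Vassiliev invariants.

**Theorem 1.3.** *For every knot $K$ and all $k,m\ge1$, there is a small knot that has the same Vassiliev invariants of order at most $k$ as $K$ and agrees with $K$ modulo $m$.*

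Theorems 1.2 and 1.3 produce different knots. We do not know whether both conclusions can be arranged at once.

### 1.2. Hyperbolic Examples

Control of finite quotients lets us make the knots hyperbolic and arbitrarily complicated.

**Corollary 1.4.** *Every S-equivalence class contains small hyperbolic knots whose groups have arbitrarily large rank. The same is true of the class of knots with the same Vassiliev invariants of order at most $k$ as a given knot.*

*Proof.* Let $K$ be a knot in the class. Choose a non-trivial knot $K_0$ such that connected sum with $K_0$ preserves the class. For S-equivalence, take an untwisted Whitehead double of the trefoil. For Vassiliev invariants, take a non-trivial knot whose invariants of order at most $k$ are those of the unknot [Oh].

The group of $K_0$ is non-abelian and residually finite [He2], so it has a non-abelian finite quotient $Q$. Let $q\in Q$ be the image of a meridian. At least two homomorphisms send this meridian to $q$: the quotient map, and one with cyclic image. Hence the group of the sum of $K$ with $s$ copies of $K_0$ has at least $2^s$ homomorphisms to $Q$.

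Apply Theorem 1.2 or 1.3 to this sum with $m=|Q|$. The group of the resulting small knot has rank at least $s/\log_2|Q|$. Once this exceeds two, the knot is neither trivial nor a torus knot, so it is hyperbolic. $\square$

In particular, every Alexander polynomial and every algebraic concordance class is realized by infinitely many small hyperbolic knots. The rank of a knot group is at most the tunnel number plus one, so Corollary 1.4 contains Worden's theorem.

### 1.3. Organization and outline

We modify a knot by twisting along a list of unknotted circles on parallel spheres. Section 2 describes this construction and states three technical theorems. Assuming them, we prove Theorems 1.1 and 1.2 in Section 3 and Theorem 1.3 in Section 4. The technical theorems are proved in Sections 5, 6 and 7.

The plan of drilling level curves and twisting along them to remove essential surfaces is due to Agol [Ag]. Section 6 is Hatcher's argument on boundary slopes [Ha], written for actions on trees. Naik and Stanford [NS] studied S-equivalence by braiding the bands of a Seifert surface, as we do.

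The difficulty here is that Hatcher's theorem excludes surfaces only for generic twisting parameters, while prescribing the invariants confines the parameters to a proper subvariety. We have to show that this subvariety does not lie in Hatcher's exceptional set.

## 2. Definitions

### 2.1. Trees and Small Knots

A *tree* is an $\mathbb R$-tree, and all actions are by isometries. The translation length $\ell(\gamma)=\inf_p d(p,\gamma p)$ of an isometry is always attained. At a point $p$ attaining it, $d(p,\gamma^sp)=|s|\,\ell(\gamma)$ for every integer $s$.

An element or subgroup is *elliptic* if it fixes a point. A curve or connected subsurface is elliptic if its fundamental group is. We use the following standard facts [Ser, CM].

- **(T1)** An elliptic element $\gamma$ fixes the midpoint of $[p,\gamma p]$, for every point $p$.
- **(T2)** If $\alpha$, $\beta$ and $\alpha\beta$ are elliptic, then $\alpha$ and $\beta$ have a common fixed point.
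- **(T3)** Three pairwise intersecting closed subtrees have a common point. Two disjoint closed subtrees are joined by a unique shortest segment, which lies in every subtree that meets both.
- **(T4)** For any four points, with pairwise distances $d_{il}$, two of the three sums $d_{01}+d_{23}$, $d_{02}+d_{13}$, $d_{03}+d_{12}$ are equal.

**Lemma 2.1.** *Suppose that $\pi_1(S^3\setminus K)$ has a global fixed point whenever it acts on a tree with an elliptic meridian. Then $K$ is small.*

*Proof.* A closed connected incompressible surface separates the exterior. It therefore splits the group as an amalgam, with the meridian in one factor. If the surface group were equal to a factor, the corresponding side would be a product [He1, Chapter 10], and the surface would be boundary parallel. Otherwise the action on the Bass–Serre tree has no global fixed point. $\square$

### 2.2. Twisting Circles

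Let $B$ be a ball whose boundary is transverse to $K$. Let $Y\subset\partial B$ be the complement of at least three open disks, with disjoint closures, that cover $K\cap\partial B$. Fix a collar $\partial B\times[0,1]$ outside $B$ in which $K$ is vertical, and identify $Y$ with $Y\times\{0\}$.

A *list* is a finite sequence $c_1,\dots,c_r$ of oriented simple closed curves in the interior of $Y$. Place $c_j$ at height $j/(r+1)$ in the collar. The curves bound disjoint disks in their level spheres, so they form a trivial link $C$. Let $N$ be the exterior of $K\cup C$. Let $\lambda_j$ be the longitude of $c_j$ in its level, and let $\mu_j$ be the meridian that links $c_j$ positively.

For $a\in\mathbb Z^r$, perform surgery on each $c_j$ along the slope $\mu_j-a_j\lambda_j$. This inserts $a_j$ full twists in the strands encircled by $c_j$, and gives a knot $K(a)\subset S^3$ with group
$$G(a)=\pi_1(N)\big/\big\langle\!\big\langle \mu_j\lambda_j^{-a_j}: 1\le j\le r\big\rangle\!\big\rangle .$$

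Equivalently, the collar is cut along each level and reglued by $\tau_j^{a_j}$, where $\tau_j$ is the Dehn twist about $c_j$ of the appropriate handedness. So the collar is still a product, and $\lambda_j$ is freely homotopic in it to the curve
$$\tau_1^{a_1}\cdots\tau_{j-1}^{a_{j-1}}(c_j)\subset Y. \tag{2.1}$$

**Lemma 2.2.** *If $a\equiv a'\pmod m$, then $K(a)$ and $K(a')$ agree modulo $m$.*

*Proof.* In a group of exponent dividing $m$, the relations $\mu_j=\lambda_j^{a_j}$ and $\mu_j=\lambda_j^{a'_j}$ are equivalent. $\square$

### 2.3. Seifert Surfaces in Plat Position

**Definition 2.3.** Let $F$ be a Seifert surface for $K$ of genus $g\ge1$, and put $n=2g$. We say that $F$ is in *plat position* with respect to a round ball $B$ if the following hold.

1. $D=F\cap B$ is a $4n$-gon in the equatorial disk. Its sides alternate between $2n$ arcs of $K$ and $2n$ arcs of the equator, called *feet*.
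2. The rest of $F$ consists of $n$ bands, attached along the feet, whose cores form a trivial tangle in the complementary ball.

In this situation we take $Y$ to be the complement of thin disk neighborhoods of the feet, and we make the bands vertical in the collar. Then $C$ is disjoint from $F$. The surgery turns $F$ into a Seifert surface $F(a)$ for $K(a)$, again in plat position.

Close up the cores of the bands in $D$ to get a basis $z_1,\dots,z_n$ of $H_1(F)$. Let $V$ be the Seifert matrix in this basis, and set
$$v_j=\big(\operatorname{lk}(c_j,z_1),\dots,\operatorname{lk}(c_j,z_n)\big)^T .$$
The two feet of a band contribute opposite signs, so $v_j\in\{0,\pm1\}^n$. Every non-zero vector in $\{0,\pm1\}^n$ arises from a curve that encloses a suitable set of feet.

Twisting $a_j$ times along $c_j$ changes the linking number of two other curves by $a_j$ times the product of their linking numbers with $c_j$. Hence $F(a)$ has Seifert matrix
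$$V+\sigma(a),\qquad\text{where}\quad \sigma(a)=\sum_j a_jv_jv_j^T. \tag{2.2}$$

Call a list *full* if every non-zero vector of $\{0,\pm1\}^n$ occurs among the $\pm v_j$. For a full list, $\sigma$ maps $\mathbb Z^r$ onto the symmetric integer matrices, since these are generated by the matrices $e_ie_i^T$ and $(e_i+e_l)(e_i+e_l)^T$.

**Lemma 2.4.** *Every non-trivial knot bounds a Seifert surface in plat position. Every matrix $V$ as in Theorem 1.1 is a Seifert matrix of a surface in plat position.*

*Proof.* Every knot has a diagram with an orientable checkerboard surface $F$ [BZ, Chapter 13]. This surface is a thickening of a connected graph in the projection sphere. Let $D$ be the part of $F$ over a spanning tree, and let $B$ be a ball around $D$. The remaining edges lie in the projection sphere, so they form a trivial tangle.

For the second statement, start with any genus $g$ surface in plat position, with Seifert matrix $V_0$. Unimodular skew forms of the same rank are congruent, so after a change of basis we may assume that $V-V^T=V_0-V_0^T$. Then $V-V_0$ is symmetric, and (2.2) applies with a full list. $\square$

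We will also use the *bridge case*. Here $\partial B$ is a bridge sphere for $K$, and each disk removed to form $Y$ contains one point of $K$.

**Lemma 2.5.** *Suppose that we are in the bridge case, or that $Y$ comes from a surface in plat position. If $G(a)$ acts on a tree so that $Y$ and a meridian of $K(a)$ are elliptic, then $G(a)$ has a global fixed point.*

*Proof.* In the bridge case, $\pi_1(Y)$ surjects onto $G(a)$.

In the other case, the part of $K(a)$ outside $B$ is a trivial tangle, so $G(a)$ is generated by $\pi_1(B\setminus K)$. Base this group at the north pole. Let $x_i$ be the loop that runs down $\partial B$ through the $i$th gap between feet and returns along the vertical diameter. The loops $x_1,\dots,x_{2n}$ are meridians, and they generate $\pi_1(B\setminus K)$.

Each $x_ix_l^{-1}$ is homotopic into $Y$. So if $\pi_1(Y)$ fixes $p$, the point $p'=x_i^{-1}p$ does not depend on $i$. Each $x_i$ is elliptic, so by (T1) each fixes the midpoint of $[p,p']$. $\square$

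### 2.4. Three Technical Theorems

The first theorem shows that finitely many twisting circles control all of $Y$, whatever the twisting parameters are.

**Theorem 2.6.** *There is a list $c_1,\dots,c_{r_0}$ in $Y$ with the following property. Take any list that begins with these curves, any integer vector $a$, and any action of $G(a)$ on a tree. If $\lambda_1,\dots,\lambda_{r_0}$ are elliptic, then $Y$ is elliptic.*

We call such a list *forcing*.

Let $W\subset\mathbb R^r$ be a linear subspace, and let $E$ be a symmetric bilinear form on $W$. For $a\in\mathbb R^r$, define a symmetric form on $W$ by
$$M_a(w,w')=E(w,w')+\sum_{j=1}^r a_jw_jw'_j .$$
The second theorem is the form of Hatcher's theorem that we need.

**Theorem 2.7.** *For every list there are finitely many pairs $(W,E)$ with the following property. Let $a\in\mathbb Z^r$, and let $G(a)$ act on a tree with an elliptic meridian. Then, for one of the pairs, the vector*
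$$w=(\ell(\lambda_1),\dots,\ell(\lambda_r))$$
*lies in $W$ and belongs to the kernel of $M_a$.*

The third theorem is purely algebraic. Put $J=V-V^T$, and let $\mathrm{Sp}(J)$ be the group of real matrices $P$ with $P^TJP=J$.

**Theorem 2.8.** *Let $V$ be the Seifert matrix of a surface in plat position, and fix a full list. Let*
$$\mathcal A=\{a\in\mathbb R^r:\ V+\sigma(a)=P^TVP\text{ for some }P\in \mathrm{Sp}(J)\}.$$
*For every pair $(W,E)$, there is $a\in\mathcal A$ for which $M_a$ is non-degenerate.*

We will use the following observation twice.

**Lemma 2.9.** *Let $M(t)$ be a smooth family of symmetric bilinear forms whose rank is constant near $t=0$. If $w\in\ker M(0)$, then $M'(0)(w,w)=0$.*

*Proof.* Extend $w$ to a smooth family $w(t)\in\ker M(t)$. Differentiate $M(t)(w(t),w)=0$ at $t=0$, and use $M(0)(w'(0),w)=0$. $\square$

## 3. Seifert Matrices of Small Knots

We now assume Theorems 2.6, 2.7 and 2.8. Both of our results on Seifert forms come from the next statement.

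**Proposition 3.1.** *Let $F$ be a Seifert surface for $K$ in plat position, with Seifert matrix $V$, and let $m\ge1$. There are a list and a vector $a\in(m\mathbb Z)^r$ such that $K(a)$ is small and the Seifert matrix of $F(a)$ is congruent to $V$ over $\mathbb Z$.*

*Proof.* Take a forcing list, and append curves to make it full. Let $R\subset\mathbb Z^r$ be the kernel of $\sigma$. Let $\varsigma$ be a $\mathbb Z$-linear right inverse of $\sigma$ on the symmetric integer matrices, and extend it over $\mathbb R$.

For $P\in\mathrm{Sp}(J)$, the matrix $P^TVP-V$ is symmetric, because $P^TJP=J$. So we can define a polynomial map
$$\Phi:\mathrm{Sp}(J)\times(R\otimes\mathbb R)\to\mathbb R^r,\qquad \Phi(P,\delta)=\varsigma(P^TVP-V)+\delta .$$
Its image is $\mathcal A$.

Consider the finitely many pairs $(W,E)$ of Theorem 2.7. By Theorem 2.8, none of the functions $\det M_{\Phi(P,\delta)}$ vanishes identically. The domain of $\Phi$ is an irreducible variety, so their product does not vanish identically either.

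The integer matrices $P\equiv I\pmod m$ are Zariski dense in $\mathrm{Sp}(J)$, by the Borel density theorem. Also $mR$ is Zariski dense in $R\otimes\mathbb R$. We can therefore choose such a matrix $P$, and $\delta\in mR$, so that every form $M_a$ is non-degenerate at $a=\Phi(P,\delta)$. Then $a\in(m\mathbb Z)^r$. By (2.2), the Seifert matrix of $F(a)$ is $P^TVP$.

Suppose that $G(a)$ acts on a tree with an elliptic meridian. By Theorem 2.7, the vector of translation lengths of the $\lambda_j$ lies in the kernel of a non-degenerate form, so it is zero. By Theorem 2.6, $Y$ is elliptic. By Lemma 2.5, there is a global fixed point. Lemma 2.1 now shows that $K(a)$ is small. $\square$

*Proof of Theorem 1.1.* By Lemma 2.4, $V$ is a Seifert matrix of a surface in plat position. Apply Proposition 3.1, and change the basis of $H_1(F(a))$. $\square$

*Proof of Theorem 1.2.* The unknot is small, so assume that $K$ is non-trivial. Lemma 2.4 gives a Seifert surface in plat position. The knot $K(a)$ of Proposition 3.1 is small and S-equivalent to $K$. It agrees with $K=K(0)$ modulo $m$ by Lemma 2.2. $\square$

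## 4. Finite Type Invariants of Small Knots

In this section we prove Theorem 1.3, assuming Theorems 2.6 and 2.7.

We work in the bridge case, with $2b\ge4$ strands. Choose a disk in $\partial B$ that contains all the holes of $Y$, and take all curves in this disk. One full twist along a curve $c$ is then an element $\tau_c$ of the pure braid group $\Pi$ on $2b$ strands. The knot $K(a)$ is obtained by inserting the braid $\tau_{c_1}^{a_1}\cdots\tau_{c_r}^{a_r}$ in the collar.

The standard generators $A_{il}$ of $\Pi$ are twists, and so are their conjugates. The center $Z$ of $\Pi$ is generated by the product of all the $A_{il}$, taken in a suitable order. This element is the twist along a curve that bounds a disk in $\partial B\setminus K$, so inserting it does not change the knot.

Write $\gamma_q$ for the terms of the lower central series. Stanford [St] proved that inserting an element of $\gamma_{k+1}\Pi$ does not change Vassiliev invariants of order at most $k$. We therefore set
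$$\Gamma=\Pi/(Z\cdot\gamma_{k+1}\Pi).$$
This nilpotent group is torsion-free, because $\Pi\cong(\Pi/Z)\times Z$ and the lower central quotients of $\Pi$ are free abelian [FR]. So $\Gamma$ is a lattice in a simply connected nilpotent Lie group $\mathbf G$, with Lie algebra $\mathfrak g$. Put $X_c=\log\tau_c\in\mathfrak g$.

**Lemma 4.1.** *There are finitely many curves $c$ such that every element of $\mathfrak g$ is a non-negative combination of the corresponding vectors $X_c$.*

*Proof.* It suffices to show that the convex cone spanned by all the $X_c$ is $\mathfrak g$. Suppose not. Then the linear functionals that are non-negative on every $X_c$ form a non-zero closed cone. This cone is invariant under $\Gamma$, which acts by unipotent maps.

We claim that the cone contains a non-zero vector fixed by $\Gamma$. Let $h$ be a unipotent map preserving a closed cone, and let $f\ne0$ lie in the cone. Then $h^sf$ is a polynomial in $s$, and its leading coefficient is a non-zero vector of the cone fixed by $h$. Take a central series of $\Gamma$ with cyclic quotients. The vectors of the cone fixed by one term form a closed $\Gamma$-invariant cone. We apply the observation to this cone and a generator of the next quotient, and the claim follows by induction.

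A fixed functional vanishes on $[\mathfrak g,\mathfrak g]$, so it defines a homomorphism $\Gamma\to\mathbb R$. This homomorphism is non-negative on each $A_{il}$, and the product of the $A_{il}$ is trivial in $\Gamma$. So it vanishes on all the generators, and the functional is zero. This is a contradiction. $\square$

*Proof of Theorem 1.3.* Let $c_1,\dots,c_r$ be a forcing list followed by the curves of Lemma 4.1. Define
$$\Theta:\mathbb R^r\to\mathbf G,\qquad \Theta(a)=\tau_{c_1}^{a_1}\cdots\tau_{c_r}^{a_r}.$$
The derivative of $\Theta$ at $0$ is $\delta\mapsto\sum\delta_jX_{c_j}$, which is onto. Writing $-\sum_j X_{c_j}$ as a non-negative combination gives a vector in its kernel with all entries positive. By continuity, for every $a$ near $0$ the kernel of $D\Theta_a$ contains a vector with all entries positive.

We next append a word that cancels $\Theta(a)$ in $\mathbf G$. Choose iterated commutators $y_1,\dots,y_h$ in the $A_{il}$, ordered by length, whose classes form a basis of $\bigoplus_q(\gamma_q\Gamma/\gamma_{q+1}\Gamma)\otimes\mathbb Q$. Let $y_i(t)$ be obtained by replacing the first entry $A$ of the commutator $y_i$ with $A^t$. This is a product of twists with exponents $\pm1$ and $\pm t$, and it is the trivial braid when $t=0$.

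In $\mathbf G$, the element $y_i(t)$ agrees with $y_i^t$ modulo commutators of greater length. So we can solve the equation
$$\Theta(a)\,y_1(t_1)\cdots y_h(t_h)=1 \tag{4.1}$$
for the $t_i$, one length at a time. The solution depends only on $\Theta(a)$. It is a polynomial $t(a)$ with rational coefficients, and $t(0)=0$.

Append the twisting curves of these words to the list. Let $\hat a$ be the full exponent vector of the left side of (4.1). It is a polynomial function of $a$, and its first $r$ entries are those of $a$.

For each pair $(W,E)$ that Theorem 2.7 assigns to the longer list, consider the form $M_{\hat a}$. Let $U\subset\mathbb R^r$ be the non-empty Zariski open set on which all these forms have their maximal ranks. We claim that
$$a\in U\ \text{ and }\ w\in\ker M_{\hat a}\quad\Longrightarrow\quad w_1=\dots=w_r=0. \tag{4.2}$$

First let $a\in U$ be close to $0$, and choose $\delta\in\ker D\Theta_a$ with positive entries. The derivative of $t(a)$ in the direction $\delta$ is zero. So Lemma 2.9 gives $\sum_{j\le r}\delta_jw_j^2=0$, which proves (4.2) for this $a$. On $U$, the conclusion of (4.2) says that the functionals $w_1,\dots,w_r$ lie in the row space of $M_{\hat a}$. This is the vanishing of certain minors, which are polynomials in $a$. They vanish on a non-empty open subset of $\mathbb R^r$, so (4.2) holds throughout $U$.

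Finally, choose a multiple $m'$ of $m$ such that $t(a)\in(m\mathbb Z)^h$ whenever $a\in(m'\mathbb Z)^r$, and take such an $a$ in $U$. By (4.1), the inserted braid lies in $Z\cdot\gamma_{k+1}\Pi$. So $K(\hat a)$ has the same Vassiliev invariants of order at most $k$ as $K$. We have $\hat a\equiv\hat0\pmod m$ and $K(\hat0)=K$, so the two knots agree modulo $m$.

In any action of $G(\hat a)$ on a tree with an elliptic meridian, Theorem 2.7 and (4.2) show that $\lambda_1,\dots,\lambda_r$ are elliptic. Theorem 2.6 and Lemmas 2.5 and 2.1 then show that $K(\hat a)$ is small. $\square$

## 5. Dehn Twists and Fixed Points

In this section we prove Theorem 2.6. The argument takes place entirely in the planar surface $Y$. Given a list and an exponent vector, we call the curves (2.1) the *twisted curves* of the list.

**Lemma 5.1.** *Let $\Sigma\subset Y$ be a compact connected $\pi_1$-injective subsurface with $b\ge3$ boundary components. There is a list of curves in $\Sigma$ with the following property. For every exponent vector and every action of $\pi_1(Y)$ on a tree, if all the twisted curves are elliptic, then $\Sigma$ is elliptic.*

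*Proof.* We use induction on $b$. If $b=3$, take curves parallel to the three boundary components. They are disjoint, so twisting does not change them, and (T2) applies.

Suppose that $b\ge4$. Choose standard boundary loops $y_1,\dots,y_b$ that generate $\pi_1(\Sigma)$, with $y_1\cdots y_b=1$. Let $\Sigma'$ be obtained from $\Sigma$ by cutting off the first two holes along the curve $y_1y_2$. Let $\Sigma''$ be obtained by cutting off the last and first holes along $y_by_1$. Each has $b-1$ boundary components, and
$$\pi_1(\Sigma')=\langle y_3,\dots,y_b\rangle,\qquad \pi_1(\Sigma'')=\langle y_2,\dots,y_{b-1}\rangle .$$
Our list consists of curves parallel to the components of $\partial\Sigma$, then the list for $\Sigma'$, then the list for $\Sigma''$.

Let $\rho$ be an action in which all the twisted curves are elliptic. The twists parallel to $\partial\Sigma$ do not move the other curves. So, under $\rho$, the components of $\partial\Sigma$ are elliptic, and $\Sigma'$ is elliptic by induction.

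Let $\psi$ be the product of the twists in the first two parts of the list, with their exponents, and put $\rho'=\rho\circ\psi_*$. The map $\psi$ preserves $\Sigma$, $\Sigma'$ and each component of $\partial\Sigma$. So $\Sigma'$ and the components of $\partial\Sigma$ are elliptic under $\rho'$. The twisted curves in the third part of the list are the images under $\psi$ of the twisted curves of the list for $\Sigma''$. By induction, $\Sigma''$ is elliptic under $\rho'$ as well.

From now on we use $\rho'$. Let $T_i$ be the fixed subtree of $y_i$, and let $T$ be the fixed subtree of $\langle y_3,\dots,y_{b-1}\rangle$. Since $\Sigma''$ and $\Sigma'$ are elliptic, $T$ meets both $T_2$ and $T_b$. The elements $y_1y_2\in\pi_1(\Sigma')$ and $y_by_1\in\pi_1(\Sigma'')$ are elliptic. So by (T2), $T_1$ also meets both $T_2$ and $T_b$.

If $T_1$ meets $T$, then (T3) gives a point of $T_1\cap T_2\cap T$. This point is fixed by $y_1,\dots,y_{b-1}$. If $T_1$ is disjoint from $T$, then the shortest segment between them lies in $T_2\cap T_b$. Its endpoint in $T$ is fixed by $y_2,\dots,y_b$.

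In either case $\Sigma$ is elliptic under $\rho'$. Since $\psi(\Sigma)=\Sigma$, it is elliptic under $\rho$. $\square$

*Proof of Theorem 2.6.* Take the list given by Lemma 5.1 for $\Sigma=Y$. Restrict the action of $G(a)$ to $\pi_1(Y)$. By (2.1), the $\lambda_j$ represent the twisted curves of this list, whatever curves are appended after it. $\square$

## 6. Translation Lengths and Boundary Slopes

In this section we prove Theorem 2.7. We compare two actions on trees by means of a cochain on $N$, which plays the role of the intersection pairing in [Ha].

### 6.1. Length Cochains

Suppose that $\pi_1(N)$ acts on a tree. Choose an equivariant function $u$ from the universal cover of $N$ to the tree; it need not be continuous. For a path $e$ in $N$, lift $e$ and let $x(e)$ be the distance between the images under $u$ of its endpoints. We call $x$ a *length cochain*.

For a singular simplex, write $x_{il}$ for the value of $x$ on the edge from vertex $i$ to vertex $l$. To a singular $3$-simplex we associate the sums
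$$s_1=x_{01}+x_{23},\qquad s_2=x_{02}+x_{13},\qquad s_3=x_{03}+x_{12}.$$
By (T4), two of these are equal. A *type* for the simplex is a choice of two indices whose sums are equal.

Given two length cochains $x$ and $x'$, possibly from different actions, define a singular $2$-cochain by
$$\Omega=\det\begin{pmatrix}1&1&1\\x_{01}&x_{12}&x_{02}\\x'_{01}&x'_{12}&x'_{02}\end{pmatrix}.$$

**Lemma 6.1.** *If a singular $3$-simplex has a common type for $x$ and $x'$, then $\Omega$ vanishes on its boundary.*

*Proof.* For edges $e$ and $f$, write $[e,f]=x(e)x'(f)-x(f)x'(e)$. Then
$$\Omega(012)=[01,12]+[12,02]+[02,01].$$
Expanding the four faces and collecting the twelve terms gives
$$\Omega(123)-\Omega(023)+\Omega(013)-\Omega(012)=\det\begin{pmatrix}1&1&1\\s_1&s_2&s_3\\s'_1&s'_2&s'_3\end{pmatrix}.$$
A common type makes two columns of this matrix equal. $\square$

### 6.2. The Boundary Tori

On the torus around $c_j$, fix a vertex, loops $\mu_j$ and $\lambda_j$, and a diagonal loop representing $\mu_j\lambda_j$. Consider the two singular triangles whose edges $(01,12,02)$ are
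$$(\mu_j,\lambda_j,\mu_j\lambda_j)\qquad\text{and}\qquad(\lambda_j,\mu_j,\mu_j\lambda_j).$$
Their difference $\zeta_j$ is a fundamental cycle of the torus. Define $\zeta_0$ in the same way, using a meridian $\mu_0$ and a longitude $\lambda_0$ of $K$.

All the bases $(\mu_j,\lambda_j)$ are oriented in the same way relative to $N$. So $\zeta_0+\dots+\zeta_r$ bounds a singular $3$-chain in $N$. We fix one such chain $\Xi$, independently of $a$.

Now let $G(a)$ act on a tree with $\mu_0$ elliptic, and put $w_j=\ell(\lambda_j)$. We choose the function $u$ as follows. Send a lift of the vertex of $\zeta_0$ to a fixed point of the corresponding conjugate of $\mu_0$. For $j\ge1$, send a lift of the vertex of $\zeta_j$ to a point at which the corresponding conjugate of $\lambda_j$ attains its translation length. Extend $u$ equivariantly in any way.

Since $\mu_j=\lambda_j^{a_j}$ in $G(a)$, we get
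$$x(\mu_j)=|a_j|\,w_j,\qquad x(\lambda_j)=w_j,\qquad x(\mu_j\lambda_j)=|a_j+1|\,w_j\qquad(j\ge1).$$
We also get $x(\mu_0)=0$ and $x(\lambda_0)=x(\mu_0\lambda_0)$.

Choose a type for each simplex of $\Xi$. The *signature* of the action consists of these types, together with the set of indices $j$ for which $a_j\ge0$. There are only finitely many signatures.

**Lemma 6.2.** *Suppose that actions of $G(a)$ and $G(a')$, each with an elliptic meridian, have the same signature. Then*
$$\sum_{j=1}^r(a_j-a'_j)\,w_jw'_j=0 .$$

*Proof.* By Lemma 6.1, $\Omega(\zeta_0+\dots+\zeta_r)=0$. On each triangle of $\zeta_0$, two columns of the matrix defining $\Omega$ are equal, so $\Omega(\zeta_0)=0$. For $j\ge1$, the two triangles of $\zeta_j$ give matrices that differ by an exchange of columns. Hence
$$\Omega(\zeta_j)=2w_jw'_j\det\begin{pmatrix}1&1&1\\|a_j|&1&|a_j+1|\\|a'_j|&1&|a'_j+1|\end{pmatrix}.$$
Either $a_j$ and $a'_j$ are both at least $0$, or both are at most $-1$. In each case the determinant equals $a'_j-a_j$. $\square$

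*Proof of Theorem 2.7.* Fix a signature. Let $\Lambda\subset\mathbb R^r\times\mathbb R^r$ be spanned by the vectors $(w,t)$, with $t_j=a_jw_j$, that come from all $a$ and all actions with this signature. By Lemma 6.2 and bilinearity,
$$t\cdot w'=t'\cdot w\qquad\text{for all }(w,t),(w',t')\in\Lambda .$$
Let $W$ be the projection of $\Lambda$ to the first factor. The displayed identity shows that $E(w,w')=-t\cdot w'$ is independent of the choice of $t$ with $(w,t)\in\Lambda$, and that it is symmetric.

If $w$ comes from an action of $G(a)$ with this signature, then $M_a(w,w')=-t\cdot w'+t\cdot w'=0$ for all $w'\in W$. $\square$

## 7. Completing the Proof of Theorem 2.8

We argue by induction on $d=\dim W$. There is nothing to prove when $d=0$. Let $\varphi_j$ be the $j$th coordinate function on $W$. We identify symmetric bilinear forms with quadratic forms, so that $M_a=E+\sum a_j\varphi_j^2$.

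### 7.1. Directions that Preserve the Seifert Matrix

Suppose that, for some real vector $\delta$ with $\sigma(\delta)=0$, the form $\Delta=\sum\delta_j\varphi_j^2$ is non-zero on $W$. Its kernel $W'$ is then a proper subspace. By induction, there is $a\in\mathcal A$ such that $M_a$ is non-degenerate on $W'$.

Choose a complement $W''$ of $W'$. In the polynomial $\det(M_a+t\Delta)$, the coefficient of $t^{\dim W''}$ is
$$\det(M_a|_{W'})\,\det(\Delta|_{W''})\ne0 .$$
So $M_{a+t\delta}$ is non-degenerate for some $t$. Since $a+t\delta\in\mathcal A$, we are done in this case.

We may therefore assume that $\sum a_j\varphi_j^2$ depends only on $\sigma(a)$. Thus there is a linear map $\beta$, from symmetric $n\times n$ matrices to quadratic forms on $W$, with $\beta(v_jv_j^T)=\varphi_j^2$.

Put $S=\frac12(V+V^T)$. This matrix is invertible, because $\det(V+V^T)\equiv\det(V-V^T)\pmod2$. Also $P^TVP-V=P^TSP-S$ for $P\in\mathrm{Sp}(J)$. So our task is to find $P\in\mathrm{Sp}(J)$ for which
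$$M(P)=E-\beta(S)+\beta(P^TSP)$$
is non-degenerate.

For $y\in\mathbb R^n$ and $w\in W$, set
$$H(y)=\beta(yy^T),\qquad q_w(y)=H(y)(w,w).$$
Since the list is full, $H(y)$ is the square of a real linear form whenever $y\in\{0,\pm1\}^n$. Write $H(e_i)=\psi_i^2$.

**Lemma 7.1.** *The forms $\psi_1,\dots,\psi_n$ span $W^*$. In particular, $q_w\ne0$ whenever $w\neq0$.*

*Proof.* Suppose that $\psi_i(w)=0$ for all $i$. Then the quadratic form $q_w$ vanishes on every $e_i$, so $q_w(e_i+e_l)=-q_w(e_i-e_l)$ for $i\ne l$. Both $q_w(e_i+e_l)$ and $q_w(e_i-e_l)$ are squares, so they vanish. Hence $q_w=0$. Then $\varphi_j(w)^2=q_w(v_j)=0$ for all $j$, and so $w=0$. $\square$

### 7.2. Transvections

Suppose that $H(y)$ is non-degenerate for some $y$. Then it is non-degenerate for all $y$ in a non-empty Zariski open set. So we can choose a vector $e$ with $e^TSe\ne0$ such that $H(y)$ is non-degenerate for $y=J^Te$.

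The transvection $P_t=I+t\,ey^T$ lies in $\mathrm{Sp}(J)$, and
$$P_t^TSP_t=S+t\,(ye^TS+Sey^T)+t^2(e^TSe)\,yy^T .$$
Hence $M(P_t)/t^2$ tends to the non-degenerate form $(e^TSe)H(y)$ as $t\to\infty$, and we are done.

By Lemma 7.1, this case includes $d=1$. From now on we assume that $d\ge2$ and that every $H(y)$ is degenerate.

### 7.3. The Rank One Case

**Lemma 7.2.** *Every form $H(y)$ has rank at most one.*

*Proof.* For $d=2$ this is our assumption, so let $d\ge3$. Write
$$H(y)=\sum_i y_i^2\psi_i^2+\sum_{i<l}y_iy_l\,\beta_{il}.$$

We first treat vectors $y$ in the plane spanned by $e_i$ and $e_l$. The two forms $\psi_i^2+\psi_l^2\pm\beta_{il}$ are squares $\chi_\pm^2$, and
$$\chi_+^2+\chi_-^2=2\psi_i^2+2\psi_l^2 .$$
So $\chi_\pm$ lie in the span of $\psi_i$ and $\psi_l$, and $\beta_{il}$ is a quadratic form in $\psi_i$ and $\psi_l$. If these two linear forms are dependent, then $H(y)$ has rank at most one on the whole plane.

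Suppose that they are independent. In the basis $\psi_i,\psi_l$, both matrices $I\pm\beta_{il}$ are singular. So $\beta_{il}$ has trace $0$ and determinant $-1$, which means that
$$\beta_{il}=\alpha_{il}(\psi_i^2-\psi_l^2)+2\kappa_{il}\,\psi_i\psi_l,\qquad \alpha_{il}^2+\kappa_{il}^2=1 .$$

Since $d\ge3$, Lemma 7.1 gives a third index whose form is independent of these two. Renumber so that the given pair is $\{1,3\}$ and the third index is $2$. For all signs $\epsilon,\eta\in\{\pm1\}$, the form $H(e_1+\epsilon e_2+\eta e_3)$ has rank at most one. Its leading $2\times2$ minor in the basis $\psi_1,\psi_2,\psi_3$ therefore vanishes:
$$(1+\epsilon\alpha_{12}+\eta\alpha_{13})(1-\epsilon\alpha_{12}+\epsilon\eta\,\alpha_{23})=\kappa_{12}^2 .$$
Comparing the coefficients of $\eta$ and of $\epsilon\eta$ gives
$$\alpha_{13}+\alpha_{12}\alpha_{23}=0,\qquad \alpha_{23}-\alpha_{12}\alpha_{13}=0 .$$
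Thus $\alpha_{13}(1+\alpha_{12}^2)=0$, so $\alpha_{13}=0$ and $\kappa_{13}=\pm1$. It follows that $H(y_1e_1+y_3e_3)=(y_1\psi_1\pm y_3\psi_3)^2$. We have shown that $H$ has rank at most one on every coordinate plane.

Now let $f(y)$ be any $2\times2$ minor of $H(y)$. It is a homogeneous quartic that vanishes on every coordinate plane, so each of its monomials involves at least three variables. Such a monomial has the form $y_i^2y_ly_p$ or $y_iy_ly_py_q$, with distinct indices. These monomials have degree at most two in each variable, so they are linearly independent as functions on $\{0,\pm1\}^n$. Since $f$ vanishes on that set, $f=0$. $\square$

**Lemma 7.3.** *For each non-zero $w\in W$, the quadratic form $q_w$ has rank one.*

*Proof.* Choose $w'$ independent of $w$, and put $p(y)=H(y)(w,w')$. By Lemma 7.2, $q_wq_{w'}=p^2$ as polynomials in $y$.

Suppose that $q_w$ has rank at least two. Then it has no repeated factor, so it divides $p$. Thus $p=\theta q_w$ for a constant $\theta$, and $q_{w'}=\theta^2q_w$. But then $q_{w'-\theta w}=0$, contrary to Lemma 7.1. That lemma also shows that $q_w\ne0$. $\square$

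*End of the proof of Theorem 2.8.* Suppose that $M(P)$ is degenerate for every $P\in\mathrm{Sp}(J)$. Choose $P_0$ at which its rank is maximal, so that the rank is constant near $P_0$. Let $w\ne0$ lie in the kernel of $M(P_0)$.

By Lemma 7.3, $q_w(y)=\pm(\xi\cdot y)^2$ for some non-zero $\xi\in\mathbb R^n$. The matrices $yy^T$ span the symmetric matrices, so $\beta(A)(w,w)=\pm\xi^TA\xi$ for every symmetric matrix $A$.

Put $S_0=P_0^TSP_0$. For $X$ in the Lie algebra of $\mathrm{Sp}(J)$, apply Lemma 2.9 to the family $M(P_0\exp tX)$. This gives
$$0=\xi^T(X^TS_0+S_0X)\xi=2\,\xi^TS_0X\xi .$$
The symplectic group acts transitively on non-zero vectors, so the vectors $X\xi$ fill out $\mathbb R^n$. Therefore $S_0\xi=0$, which contradicts the invertibility of $S$. $\square$
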